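# Exact shadow and ring structure of generalized $k$–$n$ black-bounce metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shadow of a compact object and the rings around it probe gravity in the strong-field regime. For the generalized $k$–$n$ black-bounces they have been studied at selected values of the exponents, numerically or in the strong deflection limit. Here we treat all integers $k,n\ge1$ analytically. We obtain the optical threshold $a_\star$ in closed form and show that a shadow exists on both sides of it. Every black hole of the family has a shadow radius between two optimal constants, approximately $4.648\,m$ and $6.146\,m$. We then count the images of a point source. The black holes produce exactly one image of each order. The horizonless solutions with $a\le a_\star$ produce exactly three images of every order $N\ge3$, and those with $a\ge 5a_\star/4$ produce exactly one. These counts hold uniformly in $k$ and $n$.

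## I. Introduction

Light passing close to a compact object may be captured, which produces a shadow [1], or may circle the object before escaping, which produces a sequence of images [2]. The Event Horizon Telescope observations [3] have made these effects relevant for testing alternatives to classical black holes.

Black-bounce spacetimes are one such alternative. They were introduced by Simpson and Visser [4], and they replace the singularity by a sphere of minimal radius $a$. Lobo et al. [5] extended them to a family with two exponents $(k,n)$, whose lensing was examined in [6] for two choices of the exponents.

The shadows of this family were investigated by Nascimento, Oliveira, Petrov, Porfírio and Queiroz [7]. They proposed three regimes: black holes for $a<a_{\rm hor}$, horizonless objects with two light rings for $a_{\rm hor}<a<a_\star$, and objects with neither light rings nor a shadow for $a\ge a_\star$. They found $a_\star$ numerically for $k=n=1,2,3$, inferred trends of the shadow radius from examples, and reported double rings even for black holes.

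The most detailed analytical results concern $k=2$, $n=1$. For this metric Tsukamoto [8] found $a_\star=2m/\sqrt5$, observed that the throat is a light ring with impact parameter $a$, and obtained three sequences of images in the strong deflection limit. Lensing by a throat together with an outer light ring had been described by Shaikh et al. [9]. Disk images of geometries with two unstable light rings were computed in [10] and, for a different areal radius, in [11]. The local behavior of light rings under a bounce deformation is analyzed in [12].

In this work we determine the regimes for all $k,n\ge1$, correct the third one, and find the optimal bounds on the black hole shadow radius. We also obtain the exact number of images from the third order on. Strong deflection expansions cannot give this number, since they neither exclude further images nor specify the order from which they apply.

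The paper is organized as follows. Section II classifies the light rings, and Section III treats the shadow radius. Images are counted in Section IV for black holes and in Section V for horizonless solutions. Section VI contains our conclusions.

## II. Light rings of black-bounce metrics

The line element is
$$
ds^2=f\,dt^2-\frac{dr^2}{f}-\Sigma^2d\Omega^2,\qquad \Sigma^2=r^2+a^2,\qquad f=1-\frac{2mr^k}{(r^{2n}+a^{2n})^{\frac{k+1}{2n}}},\tag{1}
$$
with $r\in\mathbb R$, $m,a>0$ and positive integers $k,n$. The observer is at $r\to+\infty$. The shadow consists of the impact parameters $b\le b_{\rm sh}$ for which a ray traced backwards does not return to $r=+\infty$. A critical curve is a value of $b$ for which the ray tends to a light ring.

We use the variables
$$
x=\frac ra=\cot\chi,\qquad y=x^2,\qquad u=y^n,\qquad z=\sin^2\chi=\frac1{1+y},\qquad \mu=\frac ma .
$$
The observer is at $\chi=0$ and the throat at $\chi=\pi/2$. The geodesic equations $\dot r^2=\mathcal E^2-L^2f/\Sigma^2$ and $\dot\phi=L/\Sigma^2$, with $b=L/\mathcal E$, become
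$$
\left(\frac{d\chi}{d\phi}\right)^2+U=\epsilon,\qquad U=zf,\qquad \epsilon=\frac{a^2}{b^2}.\tag{2}
$$
Light rings are the critical points of $U(\chi)$ with $U>0$.

For $r>0$ we have $f=1-2\mu g$, where $g(y)=y^{k/2}(1+u)^{-(k+1)/2n}$. Define
$$
\gamma=\frac{d\ln g}{d\ln y}=\frac{k-u}{2(1+u)},\qquad
\Theta=-\frac{d\gamma}{d\ln y}=\frac{n(k+1)u}{2(1+u)^2}=\frac{n(1+2\gamma)(k-2\gamma)}{2(k+1)} .\tag{3}
$$
Thus $\gamma$ decreases from $k/2$ to $-1/2$, and $g$ has a single maximum, at $\bar y=k^{1/n}\ge1$. A horizon exists when $a\le a_{\rm hor}$, where, as in [7],
$$
a_{\rm hor}=2m\,g(\bar y)=2m\left[\frac{k^k}{(k+1)^{k+1}}\right]^{1/2n}<2m .\tag{4}
$$

Differentiating $U$ with respect to $z$ gives
$$
U_z=f+\frac{(1-f)\gamma}{1-z}=1-\mu H,\qquad H=2\left[g-(1+y)g'\right],\tag{5}
$$
$$
U_{zz}=\frac{(1-f)R}{z(1-z)^2},\qquad R=-\frac{y^2g''}{g}=\Theta+\gamma-\gamma^2 .\tag{6}
$$
The light rings with $r>0$ therefore solve $H(y)=a/m$. Since $H'=-2(1+y)g''$, two of them can merge only where $R=0$. By (3), this condition is quadratic in $u$ for all exponents:
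$$
-4(1+u)^2R=3u^2-2Bu+k(k-2),\qquad B=n(k+1)+2k-1 .
$$
At $u=k$ the quadratic equals $-2nk(k+1)<0$. Its larger root
$$
u_\star=\frac{B+\sqrt{B^2-3k(k-2)}}{3},\qquad y_\star=u_\star^{1/n},\tag{7}
$$
thus satisfies $y_\star>\bar y$. The smaller root is positive only for $k\ge3$.

It follows that $H$ decreases to $0$ on $(y_\star,\infty)$. On $(0,y_\star)$ it either increases, or first decreases and then increases. Moreover, $H=2g[1-\gamma(1+y)/y]$ is negative near $y=0$. Hence $H$ takes each value between $0$ and $H(y_\star)$ exactly twice, and the optical threshold is
$$
a_\star=mH(y_\star)=m\,y_\star^{k/2-1}\,\frac{(3u_\star+2-k)\,y_\star+u_\star-k}{(1+u_\star)^{1+\frac{k+1}{2n}}}.\tag{8}
$$

For $a<a_\star$ we call the two roots $y_-<y_\star<y_+$. They are a minimum and a maximum of $U$, respectively. Because $mH(\bar y)=a_{\rm hor}$, we have $a_\star>a_{\rm hor}$. For the same reason, $a\le a_{\rm hor}$ implies $y_-\le\bar y$, so $y_-$ is not outside the horizon. The root $y_+$ is outside, since $U$ vanishes at the horizon and at infinity.

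Now let $a>a_{\rm hor}$, so that the throat is accessible. There $U=1$, while $U<1$ for $r>0$. Behind the throat there are three cases.

For even $k$, the region $r<0$ is the mirror image of $r>0$.

For odd $k\ge3$, we have $U=(1+2\mu g)/(1+y)$ in $r<0$. The maximum of $|x|^j(1+u)^{-(k+1)/2n}$ is $[j^j(k+1-j)^{k+1-j}/(k+1)^{k+1}]^{1/2n}$. This is log-convex in $j$ and has the same value at $j=1$ and $j=k$. Taking $j=k-2$ gives $g/y\le g(\bar y)<1/(2\mu)$, so again $U<1$.

For $k=1$, we have $U_z=1+\mu H$ in $r<0$. This vanishes exactly once, because $H$ increases from $-\infty$ and then stays positive. At that point $U$ has a maximum with $1<U<2$.

In each case $U$ has a unique global maximum, whose position we call $\chi_{\rm top}$. The regimes are therefore the following.

- $a\le a_{\rm hor}$: **black hole.** There is exactly one exterior light ring $r_+$. It is unstable and bounds the shadow.
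- $a_{\rm hor}<a\le a_\star$: **no horizon, two critical curves.** One comes from $r_+$. The other comes from $\chi_{\rm top}$ and bounds the shadow. The stable ring $r_-$ lies behind a higher barrier and gives no critical curve. It merges with $r_+$ at $a=a_\star$.
- $a>a_\star$: **no horizon, one critical curve.** No light ring remains in $r>0$, but the one at $\chi_{\rm top}$ still bounds a shadow.

In both horizonless regimes, $b_{\rm sh}=a$ for $k\ge2$, and $a/\sqrt2<b_{\rm sh}<a$ for $k=1$. The absence of light rings reported in [7] thus holds only in $r>0$.

The table lists some values of (8). They agree with the numerical thresholds of [7] and the exact one of [8].

| $(k,n)$ | $u_\star$ | $a_\star/m$ |
|---|---|---|
| $(1,1)$ | $1+2/\sqrt3$ | $(6\sqrt3-9)^{1/2}\approx1.17996$ |
| $(2,1)$ | $4$ | $2/\sqrt5\approx0.89443$ |
| $(2,2)$ | $6$ | $(4+18\sqrt6)/7^{7/4}\approx1.59640$ |
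| $(3,3)$ | $(17+2\sqrt{70})/3$ | $\approx1.87714$ |

At the outer ring, (5) and $y_+>1$ give
$$
\frac{f_+}{1-f_+}=-\gamma_+\frac{1+y_+}{y_+}<1 .\tag{9}
$$
Since $f>1-2m/r$, we obtain $a<r_+<4m$. We also obtain $U_+=z_+f_+<1/4$. When there are two critical curves, the outer one therefore has more than twice the radius of the inner one.

## III. Analysis of the shadow radius

In this section $a\le a_{\rm hor}$, and $b_{\rm sh}^{-2}$ is the maximum of $f/\Sigma^2$ outside the horizon. The areal radius $\Sigma$ is essential here. Sections III and IV of [7] use $r$ in its place.

### A. Influence of the exponents

Write $g=x^{-1}(1+x^{-2n})^{-(k+1)/2n}$. The quantity $(1+x^{-2n})^{1/2n}$ exceeds $1$ and strictly decreases with $n$. Raising $k$ or lowering $n$ therefore raises $f$ at every $r>0$ and enlarges the exterior. Among black holes with given $m$ and $a$, the shadow radius thus strictly decreases with $k$ and strictly increases with $n$.

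### B. Influence of the bounce parameter

We differentiate $a^2/b_{\rm sh}^2=U_+$, using the stationarity of $U$ at $y_+$:
$$
a\,\partial_a\ln b_{\rm sh}^2=2-\frac{1-f_+}{f_+}.
$$
By (9), this has the sign of $y_+^n-(k+1)y_+-k$. As $a$ grows from $0$, the root $y_+$ decreases from infinity.

For $n=1$ the shadow therefore always shrinks. For $n\ge2$ it first grows above the Schwarzschild value $3\sqrt3\,m$. It starts to shrink only if $y_+$ passes the unique positive root of $y^n=(k+1)y+k$.

### C. Optimal limits for all parameters

Since $f>1-2m/r$ and $a<2m$, we have $b_{\rm sh}^2<\min_{r>2m}r(r^2+4m^2)/(r-2m)$. The minimum lies at $r=\rho m$ with $\rho^3-3\rho^2-4=0$. This gives
$$
b_{\rm sh}<b_{\max}=m\sqrt{3\rho^2+4}\approx6.146\,m,\qquad \rho=1+(3+2\sqrt2)^{1/3}+(3-2\sqrt2)^{1/3}.\tag{10}
$$
For $a=a_{\rm hor}$, fixed $k$ and $n\to\infty$, both $a$ and the horizon coordinate tend to $2m$, and $xg\to1$ uniformly in the exterior. Hence (10) is optimal.

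For the lower limit, put $\eta=1/y$ and write $f=1-2me^{-\Lambda}/\Sigma$. In the exterior $\eta^n\le1/k$. With the increasing function $\ell(\eta)=(1+\eta)\ln(1+\eta)/\eta$, we have
$$
\Sigma^2\Lambda=\frac{a^2}{2}\,\ell(\eta)\left[\frac{k+1}{n}\,\frac{\ln(1+\eta^n)}{\ln(1+\eta)}-1\right].
$$
The ratio of logarithms is nondecreasing for $\eta\le1$, because its logarithmic derivative with respect to $\ln\eta$ is $n/\ell(\eta^n)-1/\ell(\eta)\ge0$. At an exterior point, therefore, either $\Lambda\le0$ or $\Sigma^2\Lambda$ is smaller than its horizon value $\Sigma_H^2\ln(2m/\Sigma_H)\le2m^2/e$. In both cases $\Lambda<2m^2/(e\Sigma^2)$.

Furthermore, $(1+\eta^n)^{1/n}\le1+\eta$ gives $\Lambda\le\frac{k}{2n}\ln(1+\eta^n)\le\frac12$, so that $\Sigma_H\ge2m/\sqrt e$. Setting $s=2m/(\sqrt e\,\Sigma)$, we find
$$
b_{\rm sh}>b_{\min}=\frac{2m}{\sqrt e}\left[\max_{0\le s\le1}s^2\left(1-s\,e^{(1-s^2)/2}\right)\right]^{-1/2}\approx4.648\,m,\tag{11}
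$$
with the maximum at $s\approx0.4997$. For $n=1$, $a=a_{\rm hor}$ and $k\to\infty$, we have $ka^2\to4m^2/e$, $\Sigma_H\to2m/\sqrt e$ and $e^{-\Lambda}=(1-a^2/\Sigma^2)^{k/2}\to e^{-s^2/2}$. Hence (11) is optimal as well.

In particular, the shadow radius is discontinuous at $a_{\rm hor}$ for all exponents. It drops from above $b_{\min}$ to below $2m$.

## IV. Ring structure of the black holes

Consider a point source at $r_s>0$, for instance an element of an accretion disk, away from the axis through the observer. Each ray from the source to the observer counts as an image. The image has order $N$ if the ray sweeps an angle $\phi\in(N\pi,(N+1)\pi)$. If $\psi$ is the angle between the directions of source and observer, the admissible values of $\phi$ are $\psi$, $2\pi-\psi$, $2\pi+\psi$, and so on. There is one for each order, so it suffices to count the rays with a given $\phi$.

A ray without a turning point has $\phi=\int_0^{\chi_s}(\epsilon-U)^{-1/2}d\chi$, which strictly decreases with $\epsilon$. A ray that turns at $\chi_0>\chi_s$ has
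$$
\phi(\epsilon)=\int_0^{\chi_0}\frac{w\,d\chi}{\sqrt{\epsilon-U}},\qquad w=\begin{cases}1,&\chi<\chi_s,\\2,&\chi>\chi_s.\end{cases}\tag{12}
$$
A subscript $0$ will always refer to the turning point. By Fatou's lemma, $\phi\to\infty$ when the ray approaches a light ring, since there $\epsilon-U$ acquires a zero of at least second order.

Introduce the chord slope $S=(\epsilon-U)/(z_0-z)$ and substitute $z=z_0\sin^2\vartheta$:
$$
\phi=2\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{(1-z)S}}-\int_0^{\chi_s}\frac{d\chi}{\sqrt{\epsilon-U}}\ \le\ \frac{2K(z_0)}{\sqrt{\min S}} .\tag{13}
$$
Here and below, $K(z)$ and $E(z)$ are the complete elliptic integrals with parameter $z$.

Let $a\le a_\star$ and $z_0<z_+$. By (6), $U_z$ decreases on $(0,z_+)$. Since $S$ is the mean of $U_z$ over $[z,z_0]$, it decreases with $z_0$ at fixed $\vartheta$. The first integral in (13) therefore increases with $\epsilon$, while the subtracted one decreases.

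For $r_s>r_+$, the direct rays and those turning outside $r_+$ thus form a single family, along which $\phi$ increases strictly from $0$ to $\infty$. We call it the *outer family*. It supplies exactly one image of each order.

A black hole admits no other rays from the source to the observer. If the source lies between the horizon and $r_+$, or at $r_+$, only direct rays with $\epsilon>U_+$ arrive, and these again cover $(0,\infty)$ once.

We conclude that **every black hole of the family produces exactly one image of each order**, as Schwarzschild does. The double ring reported for these black holes in [7] corresponds neither to a second critical curve nor to additional images.

## V. Ring structure of the horizonless solutions

From now on $a>a_{\rm hor}$, and the source satisfies
$$
r_s\ge\max\{4m,\ \sqrt2\,k^{1/2n}a\}.\tag{14}
$$
For $a\le a_\star$ this includes every $r_s\ge6m$, since $k^{1/2n}a<r_+<4m$. Condition (14) places the source outside $r_+$. It also gives $1+y_s\ge\frac32(1+\bar y)$, so that $z_s\le\frac23z_0$ whenever $\gamma_0\ge0$.

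We divide the turning points at $\chi_1$, where $z_1=4/5$ for $k\ge2$ and $z_1=9/10$ for $k=1$. For $a\le a_\star$ and rays passing inside $r_+$, we shall prove
$$
\phi<3\pi\quad\text{or}\quad\phi'(\epsilon)<0\qquad(\chi_0\le\chi_1),\tag{15}
$$
$$
\phi<3\pi\quad\text{or}\quad\phi'(\epsilon)>0\qquad(\chi_1\le\chi_0<\chi_{\rm top}).\tag{16}
$$
The assumption $a\le a_\star$ enters only through condition (18) below.

### A. A comparison formula

Near the turning point, take $U$ as the integration variable in (12), differentiate, and integrate by parts. The result is a Hadamard finite part,
$$
\phi'(\epsilon)=\lim_{\delta\to0}\left[\frac{2}{U_\chi(\chi_0)^{3/2}\sqrt\delta}-\frac12\int_0^{\chi_0-\delta}\frac{w\,d\chi}{(\epsilon-U)^{3/2}}\right].
$$
Let $\tilde U$ be another potential with the same value and slope at $\chi_0$, and let $\tilde\phi$ be its angle. The boundary terms cancel, leaving the convergent integral
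$$
\phi'-\tilde\phi'=-\frac12\int_0^{\chi_0} w\,(X^3-Y^3)\,d\chi,\qquad X=(\epsilon-U)^{-1/2},\quad Y=(\epsilon-\tilde U)^{-1/2}.\tag{17}
$$
The same holds with any other fixed lower limit.

One consequence is a version of the classical fact that a hardening spring has a decreasing period. Suppose that
$$
U_\chi(\chi)\le U_\chi(\chi_0)\,\frac{\chi-\chi_+}{\chi_0-\chi_+}\qquad\text{on }[\chi_+,\chi_0].\tag{18}
$$
On this interval $U$ then lies above the tangent parabola with vertex at $\chi_+$, whose quarter period does not depend on $\epsilon$. By (17), the contribution of $[\chi_+,\chi_0]$ to $\phi'$ is nonpositive. The contribution of $[0,\chi_+]$ is negative. Thus (18) implies $\phi'<0$.

### B. Turning points near the stable light ring

Let $a\le a_\star$ and $\chi_0>\chi_-$. We prove (18) when $\gamma_0\le0$, and also when $k\ge2$ and $\gamma_0\le1/8$. In both cases $z_0\le1/2$ and $R>0$ on $(z_\star,z_0]$. From (6),
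$$
\frac{d\ln U_{zz}}{d\ln y}=1+\gamma-3z-\frac{\Theta}{R}\frac{dR}{d\gamma},\qquad \frac{dR}{d\gamma}=n\,\frac{u-1}{u+1}+1-2\gamma .\tag{19}
$$

If $\gamma\le0$, then $R\le\Theta$ and $dR/d\gamma\ge1$, so the logarithmic derivative is negative.

If $k\ge2$ and $0\le\gamma\le1/8$, then $\Theta\ge1/3$ by (3), whence $\Theta/R\ge8/11$. Also $u\ge y>1$, whence $dR/d\gamma\ge\frac74-2z$. The logarithmic derivative is then at most $\frac98-\frac{14}{11}-\frac{17}{11}z<0$.

Therefore $U_z$ is convex in $z$ on $[z_-,z_0]$. Since $z$ is convex in $\chi$ for $\chi\le\pi/4$,
$$
\frac{U_z(z)}{U_z(z_0)}\le\frac{z-z_-}{z_0-z_-}\le\frac{\chi-\chi_-}{\chi_0-\chi_-}\le\frac{\chi-\chi_+}{\chi_0-\chi_+}.
$$
Multiplying by $\sin2\chi/\sin2\chi_0\le1$ gives (18) on $[\chi_-,\chi_0]$. On $[\chi_+,\chi_-]$ it holds because $U_\chi\le0$.

### C. Intermediate turning points

Let $\gamma_0\ge0$ and $\chi_0<\pi/2$. Put $c=1-z_0$ and $p=U_z(z_0)$. By (5),
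$$
cp=cf_0+(1-f_0)\gamma_0\ge\min(c,\gamma_0).\tag{20}
$$
We compare with $\tilde U=\epsilon-p(z_0-z)$, for which
$$
\tilde\phi=p^{-1/2}\left[2K-\int_0^{\chi_s}\frac{d\chi}{(z_0-z)^{1/2}}\right],\qquad
\tilde\phi'=p^{-3/2}\left[2K'+\frac12\int_0^{\chi_s}\frac{d\chi}{(z_0-z)^{3/2}}\right].
$$
Since $Y^2\ge1/(pz_0)$, we have $(X-Y)_+\le\frac13pz_0(X^3-Y^3)_+$, where $(\cdot)_+$ is the positive part. If $\phi'\ge0$, Eq. (17) then gives
$$
\phi\le\tilde\phi+\frac{2pz_0}{3}\tilde\phi'+D,\qquad D=\frac{pz_0}{3}\int_0^{\chi_0} w\,(Y^3-X^3)_+\,d\chi .
$$
The two integrals over $[0,\chi_s]$ combine to a nonpositive quantity, because $z_s\le\frac23z_0$. Hence
$$
\phi'\ge0\ \Longrightarrow\ \phi\le\frac{A(z_0)}{\sqrt p}+D,\qquad A(z)=2K+\frac43zK'=\frac43K+\frac{2E}{3(1-z)} .\tag{21}
$$

The tabulated values [13] $K(0.8)\approx2.2572$, $E(0.8)\approx1.1785$, $K(0.9)\approx2.5781$ and $E(0.9)\approx1.1048$ give $A(0.8)<6.94$ and $A(0.9)<10.81$. With $d_j=4^{-j}\binom{2j}{j}$ we have
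$$
A=\pi\sum_j d_j^2\left(1+\tfrac23j\right)z^j,\qquad (1-z)^{-1/2}=\sum_j d_jz^j .
$$
In particular, $A$ is increasing and convex. The numbers $d_j(1+2j/3)$ equal $1$ at $j=0$ and $5/6$ at $j=1$, and they increase afterwards. The coefficients of $\pi(1-z)^{-1/2}-A$ thus change sign once, from positive to negative. As $6.94<\pi\sqrt5$, it follows that
$$
A(z)\le\frac{\pi}{\sqrt{1-z}}\qquad(z\le4/5).\tag{22}
$$

To estimate $D$, let $\tau=y/y_0-1=(z_0-z)/(cz)$. Then
$$
S=f_0+\frac{1-f_0}{c}\,\frac{g/g_0-1}{\tau},\qquad (1+\tau)^{-1/2}\le\frac g{g_0}\le(1+\tau)^{\gamma_0},\tag{23}
$$
where the bounds follow from $-1/2<\gamma\le\gamma_0$. If $\gamma_0\le1$, Bernoulli's inequality gives $S\le p$, so that $D=0$. For $z_0\le4/5$ we now distinguish three cases.

(i) Let $\gamma_0\le1$ and $cp>1/9$. By (21) and (22), $\phi'\ge0$ implies $\phi\le\pi/\sqrt{cp}<3\pi$. By (20), this case includes all $1/8\le\gamma_0\le1$.

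(ii) Let $\gamma_0>1$ and $1-f_0\le1/5$. Then (23) gives $S\ge f_0-(1-f_0)/(2c)\ge0.3$. By (13), $\phi<8.3$.

(iii) Let $\gamma_0=1+\beta>1$ and $1-f_0\ge1/5$. For $\beta\tau<2$, Eq. (23) gives
$$
\frac Sp\le\frac{(1+\tau)^{\gamma_0}-1}{\gamma_0\tau}\le\frac{e^{\beta\tau}-1}{\beta\tau}\le\frac1{1-\beta\tau/2}.
$$
Thus $Y^3-X^3\le Y^3\min(1,\frac34\beta\tau)$ for all $\tau$. The change of variable gives
$$
2Y^3|d\chi|=\frac{\tau^{-3/2}d\tau}{p^{3/2}z_0\sqrt{c(1-z)}}\le\frac{\tau^{-3/2}d\tau}{p^{3/2}z_0\,c}.
$$
Since $\int_0^\infty\tau^{-3/2}\min(1,\frac34\beta\tau)\,d\tau=2\sqrt{3\beta}$, we obtain $D^2\le4\beta/(3c^2p)$. By (5), $p-1\ge(1-f_0)\beta/c$, so $D^2\le\frac{100}3(1-1/p)$. If $\phi'\ge0$, the Cauchy–Schwarz inequality applied to (21) yields
$$
\phi^2\le A^2+\frac{100}{3}\le5\pi^2+\frac{100}{3}<9\pi^2 .
$$

Together with Subsection B, this proves (15) for $k\ge2$.

### D. Turning points near the throat

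Call $\chi_0$ *$\kappa$-steep* if $U(\chi_0)-U(\chi)\ge\kappa(\chi_0-\chi)$ on $[0,\chi_0]$, with $\kappa>0$. Such a point is a turning point, and (12) gives
$$
\phi\le4\sqrt{\chi_0/\kappa}.\tag{24}
$$
Steepness persists as $\chi_0$ increases, as long as $U_\chi\ge\kappa$.

Suppose that $U(\chi)$ is concave from a $\kappa$-steep point up to $\chi_{\rm top}$. A later point $\chi_0$ with $U_\chi(\chi_0)\ge\kappa$ obeys (24). If instead $U_\chi(\chi_0)<\kappa$, then $U$ lies below its tangent line at $\chi_0$ on all of $[0,\chi_0]$. A linear potential has $\tilde\phi'>0$, so (17) gives $\phi'>0$.

To apply this, write
$$
U=(1-\lambda)z+\lambda\hat U,\qquad \hat U=z\left[1-\frac{g}{g(1)}\right],\qquad \lambda=2\mu g(1)<1 .
$$
For $\chi\le\pi/4$, the bound $\gamma>-1/2$ gives $g/g(1)\ge\tan\chi$. Therefore
$$
z\le\frac{\chi}{\sqrt2},\qquad \hat U\le\sin^2\chi\,(1-\sin\chi)\le\min\left(\frac\chi4,\frac4{27}\right)\qquad(\chi\le\pi/4).\tag{25}
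$$
We also need (5) in the form
$$
U_\chi=\frac{2x}{1+x^2}+4\mu h,\qquad h=\frac{g}{\sqrt y}\,(\gamma-1+z).\tag{26}
$$

Let $k\ge2$. For $y\le1$ we have $\gamma\ge(2-y)/(2+2y)$, and hence $g/g(1)\le2\sqrt2\,y(1+y)^{-3/2}$. At $\chi_1=\arctan2$ this gives $\hat U>0.39>\chi_1/3$, while $z_1>\chi_1/\sqrt2$. By (25), the chords from $[0,\pi/4]$ to $\chi_1$ have slope at least $1/3$. Moreover, (5) gives
$$
U_\chi\ge\sin2\chi\,\min\left(1,\frac{2-y}{2y}\right)>\frac13\qquad\left(\tfrac1{25}\le y\le1\right).
$$
All points from $\chi_1$ to $y=1/25$ are therefore $\frac13$-steep.

For $y\le1/25$ we have $\gamma\ge0.47k$ and $\Theta\le(k+1)/50$. The derivative $dh/dy$ has the sign of
$$
\left(\gamma-\tfrac12\right)(\gamma-1+z)-\Theta-z(1-z)\ \ge\ 0.44\cdot0.45\,k-\frac{k+3}{50}>0 .
$$
So $U_\chi$ increases with $x$, which means that $U(\chi)$ is concave up to the throat. Since $4\sqrt{3\pi/2}<3\pi$, this proves (16) for $k\ge2$, with $\phi<3\pi$ at $\chi_1$.

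### E. The case $k=1$

Here $U$ is convex in $z$ on $(z_\star,1)$, and for $y\le1$
$$
z-\tfrac12\le\gamma\le\tfrac12,\qquad \sqrt y\le\frac{g}{g(1)}\le\frac{2\sqrt y}{1+y}.\tag{27}
$$
Subsection B covers $z_0\le1/2$. Three ranges remain.

*The range $1/2\le z_0\le4/5$.* By case (i), we may assume $cp\le1/9$. Then (20) and (27) give $\zeta=z_0-\frac12\le\gamma_0\le\frac19$. On $[\frac12,z_0]$ we thus have $f\le U_z\le p\le2/7$ and $4R\ge77n/81$. Therefore
$$
U_{\chi\chi}=2(1-2z)U_z+\frac{4(1-f)R}{1-z}\ge\frac{110}{81}n-\frac8{63}>1.23\,n .
$$
Let $a\le a_\star$. By (7), $x_+\ge x_\star\ge(1+2/\sqrt3)^{1/2n}$. Concavity of $\arctan e^s$ for $s\ge0$ then gives $\pi/4-\chi_+\ge0.187/n$. Also $\chi_0-\pi/4\ge\zeta$. Consequently
$$
1.23\,n\,(\chi_0-\chi_+)\ge1.23\,(0.187+\zeta)\ge\frac{2}{9(1-2\zeta)}\ge p\ge U_\chi(\chi_0).
$$
The second inequality holds at $\zeta=0$ and $\zeta=1/9$, and between them by convexity. This proves (18) on $[\pi/4,\chi_0]$. Subsection B, applied with endpoint $\pi/4$, extends it to $[\chi_+,\pi/4]$.

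*The range $4/5\le z_0\le9/10$.* By (27), $\hat U(z_0)\ge0.16>4/27$, and $\hat U$ increases for $z\ge1/2$. With (25), this gives $S\ge1-\lambda$. If $\lambda\le2/3$, Eq. (13) yields $\phi\le2\sqrt3\,K(0.9)<9$.

If $\lambda\ge2/3$, we use (21) with $D=0$ and $p=1+(1-f_0)(\gamma_0/c-1)\ge1$. For $z_0\le0.86$, convexity gives $A<9.27$. For $z_0\ge0.86$, Eq. (27) gives $1-f_0\ge2/9$ and $\gamma_0/c\ge18/7$. Then $p>4/3$ and $A/\sqrt p<9.37$. Both bounds are below $3\pi$, which completes the proof of (15).

*The range $\chi_0\ge\chi_1=\arctan3$.* Equation (26) remains valid for $x<0$, with $h=(1+u)^{-1/n}(\gamma-1+z)$. At $x=-1/\sqrt3$, Eq. (27) gives $U_\chi\le-\frac{\sqrt3}2+\frac34<0$, so $\chi_{\rm top}<2\pi/3$. On $[\pi/2,\chi_{\rm top}]$ the function $h$ is positive, so both terms of (26) decrease and $U$ is concave.

At $\chi_1$ we have $\hat U\ge0.36>2\chi_1/7$ and $z_1>\chi_1/\sqrt2$. By (25), the chords from $[0,\pi/4]$ to $\chi_1$ have slope at least $(1-\lambda)/\sqrt2+2\lambda/7$. For chords from $[\pi/4,\chi_1]$, convexity in $z$ bounds $S$ below by its value at $z=1/2$, which is at least $0.9$. As $dz/d\chi\ge0.6$ there, their slope in $\chi$ is at least $0.54$. So $\chi_1$ is always $\frac27$-steep, and it is $\frac5{13}$-steep if $\lambda\le2/5$. Further on, (26) and (27) give
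$$
U_\chi\ge\frac{2x+\lambda(1-3x^2)}{1+x^2}\qquad\left(0\le x\le\tfrac13\right).\tag{28}
$$

If $\lambda\le2/5$, Eq. (28) preserves $\frac5{13}$-steepness down to $x=1/5$. For $0\le x\le1/5$ we have $-dh/dy\le5/2$, and $\mu\le\lambda$. Hence
$$
\frac{dU_\chi}{dx}\ge\frac{2(1-y)}{(1+y)^2}-20\lambda x\ge1.77-1.6>0,
$$
and $U$ is concave from $x=1/5$ up to $\chi_{\rm top}$.

If $\lambda\ge2/5$, Eq. (28) gives $U_\chi\ge2/5$. All points from $\chi_1$ to the throat are then $\frac27$-steep, and they have $\phi\le2\sqrt{7\pi}<3\pi$. The throat itself is $\frac25$-steep. Indeed, $1-U\ge(x^2+\lambda x)/(1+x^2)\ge\frac25x\ge\frac25(\frac\pi2-\chi)$ for $0\le x\le1$, while $1-U\ge\cos^2\chi\ge\frac2\pi(\frac\pi2-\chi)$ for $x\ge1$.

In both cases $U$ is concave from a $\frac5{13}$-steep point up to $\chi_{\rm top}$. Since $4\sqrt{26\pi/15}<3\pi$, the argument of Subsection D proves (16), again with $\phi<3\pi$ at $\chi_1$.

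### F. Number of images

Let $a_{\rm hor}<a\le a_\star$. Apart from the outer family, the only rays from the source to the observer are the reflected ones with $U_+<\epsilon<U(\chi_{\rm top})$. On this interval $\phi$ is smooth, diverges at both ends, and is below $3\pi$ at $\chi_1$. By (15) and (16), it takes each value $\phi\ge3\pi$ exactly once on each side of $\chi_1$.

Now let $a>a_\star$. Then $U$ increases up to $\chi_{\rm top}$, and all rays form one family starting at $\phi=0$. Statement (16) still holds. So does (15), except possibly where we used (18), and all such turning points have $z_0\le11/18$. For $z_0\le11/18$ we use $S\ge1-a_\star/a$, which follows from (5), and the arithmetic-geometric mean bound $2K(z)\le\pi(1-z)^{-1/4}$. Equation (13) gives
$$
\phi^2\le\frac{\pi^2\sqrt{18/7}}{1-a_\star/a}<\frac{5\pi^2}{3(1-a_\star/a)} .
$$
The direct rays obey the same bound. A value of $\phi$ that exceeds both this bound and $3\pi$ cannot be reached before $\chi_1$, since (15) would fail where it is first reached. By (16), it is reached exactly once afterwards.

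For all integers $k,n\ge1$ and every source satisfying (14), we have thus proved the following.

- $a_{\rm hor}<a\le a_\star$: there are **exactly three images of every order $N\ge3$.** One belongs to the outer family, and two lie between the critical curves.
- $a>a_\star$: there is **exactly one image** of every order $N\ge3$ with $N^2(1-a_\star/a)\ge5/3$. For $a\ge5a_\star/4$ this covers all $N\ge3$.

Among the configurations simulated in [7], the case $k=n=2$, $a=1.5\,m$ has three images of each order $N\ge3$. The cases $k=n=1$ with $a\ge1.5\,m$ and $k=n=2$ with $a\ge2m$ have one. Their image sequences are therefore infinite as well.

## VI. Summary and conclusions

We have determined the shadow regimes of the $k$–$n$ black-bounces for all positive integer exponents. The light rings in $r>0$ merge at an inflection point of $f$ as a function of $r^2$, which yields the closed form (8) for $a_\star$. There is no shadowless regime. Without a horizon, the shadow is cast by the throat for $k\ge2$ and by a light ring behind the throat for $k=1$.

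For black holes, the shadow radius decreases with $k$, increases with $n$, and obeys the optimal bounds (10) and (11). It decreases with $a$ for $n=1$, but initially increases for every $n\ge2$.

The number of images per order distinguishes the regimes. It is one for black holes, three for $a_{\rm hor}<a\le a_\star$, and one again beyond $a_\star$. In the horizonless case we have not determined this number for $N\le2$, nor for finitely many further orders when $a_\star<a<5a_\star/4$. Our results concern null geodesics only. The brightness of each image, and its possible occultation by an opaque disk, depend on the emission model.
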